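\documentclass[11pt]{amsart}
\usepackage{amssymb,fullpage,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{MainThm}{Theorem}
\renewcommand{\theMainThm}{\Alph{MainThm}}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Rp}{\mathcal{R}^+}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\MT}{\mathrm{MT}}

\begin{document}

\title{On the space of positive scalar curvature metrics on totally non-spin manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C21, 57R65, 57R90, 58D17}

\begin{abstract}
For all $d\geq 5$ and $k\geq 1$ we find closed $d$-manifolds with non-spin universal cover whose space of positive scalar curvature metrics has nontrivial $k$th homotopy group, even of infinite rank. For $d\geq 6$ this comes from a lower bound, valid for every closed oriented manifold of positive scalar curvature, in terms of the homology of the fundamental group in degree $d+k+1$. On spin manifolds the method produces nonzero homotopy classes whose higher index difference vanishes.
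\end{abstract}
\maketitle

\section{Introduction}

For a closed connected smooth $d$-manifold $M$ with fundamental group $\pi$, write $\Rp(M)$ for the space of metrics of positive scalar curvature (``psc metrics''), with the $C^\infty$-topology. One calls $M$ \emph{totally non-spin} if its universal cover has no spin structure.

If $M$ is spin, the Dirac operator provides the index difference
\begin{equation}\label{eq:inddiff}
\pi_k(\Rp(M),g)\longrightarrow KO_{d+k+1}(C^*\pi).
\end{equation}
A line of work that starts with Hitchin \cite{Hi} and includes \cite{HSS,BERW,ERW1,ERW2} has shown that this map has a large image when $d\geq6$.

This tool is missing for totally non-spin manifolds, and there the first question is whether $\Rp(M)$ can have any higher homotopy at all. In dimension four, gauge theory gives examples \cite{AR}. In higher dimensions, Kastenholz and Reinhold \cite[Theorem E]{KR} found a totally non-spin $6$-manifold with $\pi_0(\Rp(M))$ infinite, by applying the minimal hypersurface obstruction to a mapping torus. Frenck \cite{Fr} treated totally non-spin manifolds with nonempty spin boundary, where index theory is available on the boundary. To our knowledge, no closed totally non-spin manifold of dimension at least five was known to have $\pi_k(\Rp(M),g)\neq0$ for some $k\geq1$. We give such manifolds for all $d\geq 5$ and all $k\geq1$.

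The difficulty is that minimal hypersurfaces obstruct the existence of psc metrics, but do not vary continuously with the metric, so they give no evident substitute for \eqref{eq:inddiff}. One could try to apply the obstruction to the total space of an $M$-bundle over $S^{k+1}$, following Hitchin's use of diffeomorphisms. For $k\geq2$, however, such total spaces are rationally inessential \cite{KR}.

Botvinnik, Ebert and Wraith \cite{BEW} overcame a similar difficulty for positive Ricci curvature. They take a manifold bundle over a large base instead of a sphere, and form the associated fibration whose fibre is the space of metrics. A characteristic class that is nonzero on the base and must vanish on the total space then forces the fibre to have cohomology. Their class is a tautological $\hat A$-class, but the principle needs only a primary obstruction. We apply it to the image of the fundamental class of the total space in group homology.

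\begin{defn}
For a space $X$, let $H_n^+(X)\subset H_n(X;\Z)$ be the subgroup of classes $f_*[N]$, where $N$ is a closed oriented $n$-manifold admitting a psc metric and $f\colon N\to X$ is a map; see \cite{Sc}. Let $e_n(\pi)$ be the rank of $H_n(B\pi;\Z)/H_n^+(B\pi)$. Let $t_n(\pi)$ be the rank of the subgroup of this quotient generated by the images of $[T^n]$ under all maps $T^n\to B\pi$.
\end{defn}

Our main result makes no spin assumption.

\begin{MainThm}\label{thm:A}
Let $M^d$ be a closed connected oriented manifold with fundamental group $\pi$, let $g\in\Rp(M)$ and $k\geq1$, and put $n=d+k+1$. Then the image of the Hurewicz homomorphism
\[
\pi_k(\Rp(M),g)\longrightarrow H_k(\Rp(M);\Z)
\]
has rank at least $e_n(\pi)$ if $d\geq6$, and at least $t_n(\pi)$ if $d=5$.
\end{MainThm}

For $d\geq5$, every finitely presented group occurs for some totally non-spin $M$ with $\Rp(M)\neq\emptyset$. One can take the connected sum of the nontrivial linear $S^{d-2}$-bundle over $S^2$ with the boundary of a suitable oriented $(d+1)$-dimensional handlebody with handles of index at most $2$. The obstructions of Schoen and Yau \cite{SY1,SY2} and of Cecchini and Schick \cite{CS} therefore give the following examples.

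\begin{corollary}\label{cor:examples}
Let $d\geq5$. The rank in Theorem \ref{thm:A} is
\begin{enumerate}
\item at least $\binom rn$, if $\pi=\Z^r$;
\item infinite, if $\pi$ is the Stallings--Bieri group, that is, the kernel of the homomorphism $(\Z*\Z)^n\to\Z$ sending each standard generator to $1$;
\item at least $b_n(\pi)$, if $d\geq6$ and $H^n(B\pi;\Q)$ is spanned by products of classes of degree one;
\item positive, if $d\geq6$ and $\pi$ is the fundamental group of a closed oriented hyperbolic $n$-manifold.
\end{enumerate}
\end{corollary}

The group in (2) is finitely presented \cite{Bi}. The recent preprint \cite{OA} asserts that all closed oriented psc manifolds are rationally inessential. Granting this, $e_n(\pi)=b_n(\pi)$ for every $\pi$. For instance, if $d\geq6$ and $\pi$ is Thompson's group $F$, which has $b_n=2$ for all $n\geq1$ \cite{BG}, then $\pi_k(\Rp(M),g)$ is infinite for every $k\geq 1$. Nothing else in this paper depends on \cite{OA}.

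For spin manifolds of dimension at least six whose fundamental group satisfies the strong Novikov conjecture, rank bounds of this kind follow from \cite{ERW1}. Our argument also retains odd torsion, and this gives new information in the spin case. The next result is a version for higher homotopy groups of Schick's counterexample \cite{Sc} to the Gromov--Lawson--Rosenberg conjecture.

\begin{MainThm}\label{thm:B}
Let $d\geq6$, $k\geq1$, and let $p$ be an odd prime. Let $M^d$ be closed, connected and oriented, with fundamental group $\Z^{d+k}\times\Z/p$. Then for each $g\in\Rp(M)$ the group $\pi_k(\Rp(M),g)$ has an element of order $p$. If $M$ is spin, this element lies in the kernel of \eqref{eq:inddiff}.
\end{MainThm}

The spectral sequence argument of \cite{BEW} finds cohomology in an unspecified degree. To get homotopy classes in a prescribed degree, we use the theorem of Galatius and Randal-Williams \cite{GRW}, and extend the fibration of psc metrics over an infinite loop space. This extension technique is due to Botvinnik, Ebert and Randal-Williams \cite{BERW,ERW1}; see \cite[\S1.3]{ERW2} for a general version. What we add is a way of detecting the resulting classes without an index, using Stolz's bordism groups, and a separate construction for $d=5$. Our results say nothing about simply connected non-spin manifolds, for which the question remains open; compare \cite{EW}.

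\section{Proofs}

All manifolds are smooth, compact and oriented. Homology is integral, $\Omega_*$ is oriented bordism, and $I=[0,1]$. Metrics are products near the boundary, and $\Rp(W)_h$ is the space of psc metrics on $W$ with boundary value $h$. We write $DW=W\cup -W$ for the double and $\bar m$ for the reflection of a metric $m$. Families parametrised by manifolds are tacitly made smooth, and weak equivalences are tacitly inverted. Signs written as $\pm$ play no role.

\subsection{The detection theorem}

Let $E\to Z$ be a bundle of closed manifolds with a fibrewise psc metric $\phi$. Choose a horizontal distribution and a metric $g_Z$. By O'Neill's formulas, $\hat\phi:=\phi+\tau^2g_Z$ is a psc metric on $E$ for large $\tau$. Its isotopy class is independent of the choices, as these form a convex set. If the data are of product form near $\partial Z$, then so is $\hat\phi$.

We recall the oriented version of Stolz's groups $R_n(X)$; see \cite{St} and \cite[\S5]{RS}. A cycle is an $n$-manifold $Q$ over $X$ with a psc metric on $\partial Q$. It is nullbordant if $\partial Q$ with this metric bounds a psc manifold $U$ over $X$ such that $Q\cup-U$ is zero in $\Omega_n(X)$. We use three standard properties.
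\begin{enumerate}
\item[(R1)] A cycle is zero if its boundary metric extends to a psc metric on $Q$.
\item[(R2)] Gluing boundary components with matching metrics and maps does not change the class of a cycle.
\item[(R3)] The kernel of the natural map $j\colon\Omega_n(X)\to R_n(X)$ consists of the classes that have a psc representative.
\end{enumerate}
For a closed $(n-1)$-manifold $Y$ over $X$ and $y,y'\in\Rp(Y)$, let $\delta(y,y')\in R_n(X)$ be the class of $I\times Y$ with boundary metrics $y$ and $y'$.

\begin{lemma}\label{lem:delta}\leavevmode
\begin{enumerate}
\item We have $\delta(y,y'')=\delta(y,y')+\delta(y',y'')$, and $\delta(y,y')=0$ if $y$ and $y'$ are isotopic.
\item If $(Y,y)$ and $(Y,y')$ bound psc manifolds $Q$ and $Q'$ over $X$, then $\delta(y,y')=j[Q\cup-Q']$. This is zero if $Q$ and $Q'$ are the same manifold over $X$.
\item Let $Y=A\cup_SC$, $y=a\cup c$ and $y'=a'\cup c$. Then $\delta(y,y')$ depends only on $a$, $a'$ and the map $A\to X$.
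\end{enumerate}
\end{lemma}

\begin{proof}
Parts (1) and (2) follow from (R1) and (R2), since isotopic metrics are concordant and doubles are nullbordant.

For (3), let $(C',c')$ be a second choice, and let $g_S$ be the common metric on $S$. Give a hexagon $\Sigma$ a metric with right angles that is a product near each side. Scale it up until $g_S+g_\Sigma$ has positive scalar curvature. Choose three pairwise disjoint sides $J_1,J_2,J_3$, and attach $A\times J_1$, $C\times J_2$ and $C'\times J_3$ to $S\times\Sigma$ along the faces $S\times J_i$. We obtain a manifold over $X$ with boundary
\[
(A\cup C)\sqcup-(A\cup C')\sqcup(C'\cup-C).
\]
It has two psc metrics, one built from $a$ and one from $a'$, and they agree on the last boundary piece. On the first two pieces they are the given metrics with cylinders over $S$ inserted, which does not change their isotopy classes. Now apply (2).
\end{proof}

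Let $W^d$ be a manifold with a map $u\colon W\to X$, and fix $m\in\Rp(W)_h$. A map $\phi\colon Z\to\Rp(W)_h$ from a closed $k$-manifold gives fibrewise psc metrics $m\cup\bar m$ and $\phi\cup\bar m$ on $DW\times Z$. Put
\[
\sigma[Z,\phi]:=\delta\big(\widehat{m\cup\bar m},\,\widehat{\phi\cup\bar m}\big).
\]
By Lemma \ref{lem:delta}(2), this defines a homomorphism
\[
\sigma\colon\Omega_k(\Rp(W)_h)\longrightarrow R_n(X),\qquad n=d+k+1.
\]
By Lemma \ref{lem:delta}(3), $\sigma$ is preserved by every \emph{gluing map} $\phi\mapsto\phi\cup m'$, where $(W',m')$ is a fixed psc manifold over $X$ attached along boundary components of $W$.

Changing $m$ changes $\sigma[Z,\phi]$ by the value of $\sigma$ on a constant map from $Z$. Hence $\sigma[Z,\phi]$ is independent of $m$ if $Z$ bounds. Differences $\sigma[Z,\psi]-\sigma[Z,\phi]$ are always independent of $m$. These are the only cases we use. For $k\geq1$ we also apply $\sigma$ to homotopy classes, through the homomorphism $\pi_k\to\Omega_k$.

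\begin{defn}
A class $\zeta\in\Omega_k(\Rp(W)_h)$ \emph{carries} $a\in H_n(X)$ if $\sigma(\zeta)=j(x)$ for some $x\in\Omega_n(X)$ with fundamental class $a$.
\end{defn}

The pairs $(\zeta,a)$ such that $\zeta$ carries $a$ form a group. By (R3),
\begin{equation}\label{eq:zero}
\text{if the zero class carries $a$, then $a\in H_n^+(X)$.}
\end{equation}

Now let $E\to Z$ be an oriented $W$-bundle over a $(k+1)$-manifold. Assume that its boundary bundle and its restriction to $\partial Z$ are compatibly trivialised, so that $\partial E=\partial(W\times Z)$. Let $f\colon E\to X$ agree with $u\circ\mathrm{pr}_W$ on $\partial E$. Define $\kappa(E)\in H_n(X)$ to be the image of the fundamental class of the closed manifold $E\cup-(W\times Z)$.

\begin{theorem}\label{thm:detection}
Suppose that $E$ has a fibrewise psc metric with boundary value $h$, and let $\phi\colon\partial Z\to\Rp(W)_h$ be its restriction to $\partial Z$. Then $[\partial Z,\phi]$ carries $\pm\kappa(E)$.
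\end{theorem}

\begin{remark}
For closed $Z$ this says that $\kappa(E)\in H_n^+(X)$. It is the counterpart of the vanishing of the tautological $\hat A$-class in the proof of \cite[Theorem 2.1]{BEW}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:detection}]
Let $Q=DW\times Z$, and let $Q'$ be obtained by gluing $-W\times Z$ to $E$ along $\partial W\times Z$. Both are bundles of closed manifolds over $Z$. Give $Q$ the fibrewise metric $m\cup\bar m$, and extend the given fibrewise metric to $Q'$ by $\bar m$. After scaling up the base, $Q$ and $Q'$ are psc manifolds over $X$. Their boundary metrics are the two metrics that define $\sigma[\partial Z,\phi]$. So $\sigma[\partial Z,\phi]=\pm j[Q\cup-Q']$ by Lemma \ref{lem:delta}(2). In the fundamental cycle of $Q\cup-Q'$, mapped to $X$, the two reflected halves cancel. What remains represents $-\kappa(E)$.
\end{proof}

\subsection{Stable metrics}

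A psc metric $m$ on a cobordism $W\colon P\leadsto P'$ is \emph{right stable} if the gluing map $c\mapsto m\cup c$ is a weak equivalence for every cobordism starting at $P'$ and every boundary condition at its other end. \emph{Left stability} is defined using $c\mapsto c\cup m$, and \emph{stable} means both. Unions of stable metrics are stable.

\begin{theorem}[Ebert, Randal-Williams {\cite[Theorems D, E and \S3]{ERW1}}]\label{thm:stable}\leavevmode
\begin{enumerate}
\item A manifold $V^d\colon\emptyset\leadsto\partial V$ built from handles of index at most $d-3$ has a right stable psc metric.
\item Let $W^d\colon P\leadsto P'$ with $d\geq6$, and suppose that both inclusions $P\to W$ and $P'\to W$ are $2$-connected. Then each psc metric on $P$ extends to a stable psc metric on $W$.
\end{enumerate}
\end{theorem}

The metric in (1) is constructed one handle at a time. The condition $d\geq6$ in Theorem D of \cite{ERW1} serves to produce the handle decomposition, which in our case is given. For its use when $d=5$, compare \cite[\S2.2]{EW}.

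Let $M^d$ be closed with $d\geq5$, and let $V\subset M$ be a connected codimension zero handlebody with handles of index at most $2$. Put $P=\partial V$. The inclusion $P\to V$ is $2$-connected, as one sees from the dual handles. Choose a right stable $v\in\Rp(V)_h$ and put
\[
\cC:=\Rp(P\times I)_{h,h}.
\]
We base this space at the cylinder $h+dt^2$. The length of the cylinder does not affect the homotopy type, and we suppress it. Concatenation makes $\cC$ a homotopy associative $H$-space. By right stability, any $g\in\Rp(M)$ is isotopic to a metric $v\cup g'$. So there is a gluing map
\begin{equation}\label{eq:insert}
\cC\longrightarrow\Rp(M),\qquad c\longmapsto v\cup c\cup g',
\end{equation}
which sends the base point into the component of $g$.

The next lemma is from \cite{BERW,ERW1}. We include the short argument.

\begin{lemma}\label{lem:abelian}
Let $W\colon P\leadsto P'$ be a cobordism such that $F=\Rp(W)_{h,h'}$ contains a stable metric $m$. Then any two diffeomorphisms $f_1,f_2$ of $W$ that are the identity near $\partial W$ induce self-maps of $F$ that commute in the homotopy category.
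\end{lemma}

\begin{proof}
We absorb cylinders into collars on which $f_1$ and $f_2$ are the identity. By stability, $f_1^*m$ is isotopic to $c_1\cup m$ and $f_2^*m$ is isotopic to $m\cup c_2$, for some psc metrics $c_1$ on $P\times I$ and $c_2$ on $P'\times I$. We have $f_1^*(m\cup c)=(f_1^*m)\cup c$. So $f_1^*$ and $c_1\cup(-)$ become homotopic after precomposition with the weak equivalence $c\mapsto m\cup c$. They therefore agree in the homotopy category. In the same way, $f_2^*$ agrees with $(-)\cup c_2$. Gluing at opposite ends commutes.
\end{proof}

\subsection{Bundles of six-dimensional cobordisms}

For $d\geq6$, the main results rest on the following statement.

\begin{theorem}\label{thm:realise}
Let $M^d$ be closed and connected with $d\geq6$, and let $u\colon M\to B\pi$ classify its universal cover. Let $g\in\Rp(M)$, $k\geq1$ and $n=d+k+1$. Let $s\in\pi_n^s(B\pi_+)$ have Hurewicz image $a\in H_n(B\pi)$. Then some $\alpha\in\pi_k(\Rp(M),g)$ carries $\pm2^ea$ for some $e\geq0$. If $ps=0$ for a positive integer $p$, then $\alpha$ can be chosen to have order dividing $p$.
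\end{theorem}

Let $V\subset M$ be the union of the handles of index at most $2$ in a handle decomposition. Then $P=\partial V$ is connected and has fundamental group $\pi$. By \eqref{eq:insert}, it suffices to find $\alpha$ in $\pi_k(\cC)$. We first treat $d=6$, and begin by constructing the bundles.

Build $B\pi$ from $P$ by attaching cells of dimension at least $3$. Choose a finite subcomplex $L\supset P$ such that $s$ lifts to $\pi_n^s(L_+)$. If $ps=0$, enlarge $L$ so that the lift is killed by $p$. The inclusion $P\to L$ is $2$-connected. Combine it with the stable tangent bundle, and take the Moore--Postnikov factorisation
\[
P\longrightarrow B'\longrightarrow BSO\times L.
\]
Here the first map is $2$-connected, and the second is a fibration that is injective on $\pi_2$ and bijective on the other homotopy groups. Since $\pi_2(P)$ surjects onto $\pi_2(L)$, its image in $\Z/2\oplus\pi_2(L)$ has index at most $2$. So the fibre is contractible or a $K(\Z/2,1)$.

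Let $B\to BSO(6)\times L$ be the pullback of this fibration, and let $\theta\colon B\to BSO(6)$ be the projection. The space $B$ is equivalent to a complex with finite skeleta, and $P\times I$ has a $\theta$-structure whose underlying map to $B$ is $2$-connected. Let $\MT\theta$ be the Thom spectrum of the negative of the bundle classified by $\theta$. The map $B\to BSO(6)\times L$ is a $\Z[\frac12]$-homology equivalence. By the Thom isomorphism,
\begin{equation}\label{eq:half}
\MT\theta\longrightarrow\MT SO(6)\wedge L_+
\end{equation}
is an isomorphism on homotopy groups after inverting $2$.

Surgery below the middle dimension \cite[\S3]{Kr} in the interior of $P\times I$ gives a $\theta$-cobordism $W_0\colon P\leadsto P$ such that $W_0\to B$ is $3$-connected. Both inclusions $P\to W_0$ are then $2$-connected. Put $K=(P\times I)\sharp(S^3\times S^3)$. Form $W_{i+1}$ from $W_i$ by gluing $K$ to the outgoing end and a collar to the incoming end. The $\theta$-structure is extended so that it is standard on the summand $S^3\times S^3$, as in \cite[\S1.1]{GRW}.

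Let $\mathrm{Bun}_i$ be the space of $\theta$-structures on $W_i$ that have the given boundary value and a $3$-connected underlying map. Let $\cB_i$ be the component of the homotopy quotient $\mathrm{Bun}_i/\!\!/\mathrm{Diff}_\partial(W_i)$ containing the given structure, which serves as base point. Over $\cB_i$ there is a $W_i$-bundle with trivialised boundary. Its total space maps to $B$, and hence to $B\pi$. Gluing defines maps $\cB_i\to\cB_{i+1}$, with homotopy colimit $\cB_\infty$.

\begin{theorem}[Galatius, Randal-Williams {\cite[Theorem 1.5]{GRW}}]\label{thm:grw}
The parametrised Pontryagin--Thom map $q\colon\cB_\infty\to\Omega_0^\infty\MT\theta$ is acyclic, that is, its homotopy fibre has the homology of a point.
\end{theorem}

We need the standard description of $q$ on homology. Consider the composition
\[
\lambda\colon H_{k+1}(\Omega_0^\infty\MT\theta,*)\longrightarrow H_{k+1}(\MT\theta)\cong H_{k+7}(B)\longrightarrow H_{k+7}(B\pi)
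\]
of the homology suspension, the Thom isomorphism and the projection. If $(Z^{k+1},\partial Z)\to(\cB_i,*)$ classifies the bundle $E$, then
\begin{equation}\label{eq:PT}
\lambda\big(q_*[Z,\partial Z]\big)=\pm\kappa(E).
\end{equation}
Indeed, close off the fibres with a fixed reflected copy of $W_i$. The Pontryagin--Thom collapse, followed by the Thom isomorphism, sends the fundamental class of the base to that of the total space. Translating into the base component subtracts the contribution of the trivial bundle.

\begin{proof}[Proof of Theorem \ref{thm:realise} for $d=6$]
By Theorem \ref{thm:stable}(2) there are stable metrics $m_0\in\Rp(W_0)_{h,h_0}$ and $l_i\in\Rp(K)_{h_i,h_{i+1}}$, for suitable $h_0,h_1,\dots$. Put $F_i=\Rp(W_i)_{h,h_i}$. Each $F_i$ contains a stable metric, and gluing in $l_i$ is a weak equivalence $F_i\to F_{i+1}$ that commutes with diffeomorphisms.

Let $\cT_i\to\cB_i$ be the associated fibration with fibre $F_i$, obtained by restricting
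\[
(\mathrm{Bun}_i\times F_i)/\!\!/\mathrm{Diff}_\partial(W_i)\longrightarrow\mathrm{Bun}_i/\!\!/\mathrm{Diff}_\partial(W_i).
\]
The maps $\cT_i\to\cT_{i+1}$ are weak equivalences on fibres. So the map $\cT_\infty\to\cB_\infty$ of homotopy colimits has homotopy fibre $F_0$.

By Lemma \ref{lem:abelian}, the monodromy $\pi_1(\cB_\infty)\to\pi_0\mathrm{hAut}(F_0)$ has abelian image. The kernel of $\pi_1(q)$ is perfect because $q$ is acyclic, so this kernel has trivial monodromy. By the universal property of acyclic maps \cite[\S3]{HH}, the classifying map $\cB_\infty\to B\mathrm{hAut}(F_0)$ factors through $q$ up to homotopy. Thus $\cT_\infty$ is the homotopy pullback of a fibration
\[
F_0\longrightarrow\cT'\longrightarrow\Omega_0^\infty\MT\theta .
\]
The map $\cT_\infty\to\cT'$ has the same homotopy fibre as $q$. It is therefore an isomorphism on homology, and hence on bordism. This gives
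\begin{equation}\label{eq:colim}
\operatorname{colim}_i\Omega_{k+1}(\cT_i,F_i)\cong\Omega_{k+1}(\cT',F_0).
\end{equation}

Let $y\in\pi_{k+1}(\MT\theta)\cong\pi_{k+1}(\cT',F_0,m_0)$, with boundary $\partial y\in\pi_k(F_0,m_0)$. By \eqref{eq:colim}, the bordism class of $y$ comes from a map $(Z,\partial Z)\to(\cT_i,F_i)$ for some $i$. Such a map gives a bundle $E\to Z$ over $B\pi$ with a fibrewise psc metric, as in Theorem \ref{thm:detection}. By construction, $\partial Z\to F_i$ is bordant to the image of $\partial y$, and $q_*[Z,\partial Z]$ is the Hurewicz image $\mathrm{hur}(y)$. Gluing preserves $\sigma$, so Theorem \ref{thm:detection} and \eqref{eq:PT} show that
\[
\partial y\ \text{ carries }\ \pm\lambda(\mathrm{hur}(y)).
\]

It remains to choose $y$. The bottom cell $S^{-6}\to\MT SO(6)$ sends the lift of $s$ to an element $s'\in\pi_{k+1}(\MT SO(6)\wedge L_+)$. By \eqref{eq:half}, some multiple $2^es'$ is the image of an element $y$, and then $\lambda(\mathrm{hur}(y))=\pm2^ea$. If $ps=0$, then $py$ is killed by a power of $2$. Multiplying $y$ by that power, we may assume $py=0$.

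Finally, $c\mapsto c\cup m_0$ is a weak equivalence $\cC\to F_0$ that preserves $\sigma$ and sends the base point into the component of $m_0$. Let $\alpha\in\pi_k(\cC)$ correspond to $\partial y$.
\end{proof}

The passage to higher dimensions uses a stretching construction, as in \cite{BERW}.

\begin{proof}[Proof of Theorem \ref{thm:realise} for $d\geq7$]
By induction, the theorem holds for $(P^{d-1},h)$ in degree $k+1$, with the same $n$ and $s$. Represent the resulting element by a smooth map $\beta\colon I^k\times I\to\Rp(P)$ that equals $h$ near the boundary. For large $\tau$, the formula
\[
\alpha(z)=\beta(z,t)+\tau^2dt^2
\]
defines psc metrics on $P\times I$, and hence an element $\alpha\in\pi_k(\cC)$. The construction respects homotopies, after increasing $\tau$, and it respects concatenation in the first coordinate of $I^k$. So it defines a homomorphism, which gives the assertion about the order.

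For all sufficiently large $\tau$ and $\tau'$, the metrics
\[
h+\tau^2dt^2+\tau'^2g_{S^k}\qquad\text{and}\qquad\beta(z,t)+\tau^2dt^2+\tau'^2g_{S^k}
\]
on $A=P\times I\times S^k$ have positive scalar curvature, and they agree near $\partial A$. By Lemma \ref{lem:delta}(3) they determine $\sigma(\alpha)$. Viewing $A$ as a part of $P\times S^1\times S^k$, they also determine, up to sign, the value of $\sigma$ on
\[
S^1\times S^k\longrightarrow S^{k+1}\stackrel{\beta}{\longrightarrow}\Rp(P).
\]
The collapse map is bordant to the identity of $S^{k+1}$. Hence $\sigma(\alpha)=\pm\sigma(\beta)$.
\end{proof}

\subsection{Dimension five}

Here we construct the families directly, by rotating metrics along circle factors.

\begin{theorem}\label{thm:five}
Let $M^5$ be closed and connected with fundamental group $\pi$, and let $g\in\Rp(M)$, $k\geq1$ and $n=k+6$. For each map $f\colon T^n\to B\pi$, some element of $\pi_k(\Rp(M),g)$ carries $2^nf_*[T^n]$.
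\end{theorem}

We work over $X=T^n$, and write $T^i\subset T^n$ for the product of the first $i$ circles. Call a closed connected spin $5$-manifold $N$ over $T^n$ \emph{admissible} if $\pi_1(N)\to\Z^n$ is an isomorphism and $N$ is spin nullbordant over $T^n$.

\begin{lemma}\label{lem:surgery}
Let $U$ be a spin bordism over $T^n$ between admissible manifolds $N$ and $N'$. There is a weak equivalence $S_U\colon\Rp(N)\simeq\Rp(N')$ that preserves $\sigma$. For $\gamma\in\Rp(N)$, the cycle $U$ with boundary metrics $\gamma$ and $S_U\gamma$ is zero in $R_6(T^n)$.
\end{lemma}

\begin{proof}
The equivalence is that of \cite[Theorem 1.5]{EF}. We recall its construction to see the other two claims. By interior surgery, make $U$ connected with $\pi_1(U)=\Z^n$ and $\pi_2(U)=0$. Both boundary inclusions are then $2$-connected. Handle trading leaves only handles of index $3$ and $4$. By duality, the differential of the handle complex over the group ring is split injective. After taking connected sums with copies of $S^3\times S^3$, the $4$-handles can therefore be cancelled, as in the proof of the $s$-cobordism theorem. None of this changes the bordism class of $U$ relative to its boundary.

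Now $U$ is the trace of surgeries on $2$-spheres, and these surgeries and their duals have codimension $3$. For each surgery, consider the psc metrics on the complement of $S^2\times D^3$ whose boundary value is a product of round metrics. By Chernysh's theorem \cite{Ch,EF}, gluing in the standard metric on either $S^2\times D^3$ or $D^3\times S^2$ is a weak equivalence. So $S_U$ is a zigzag of gluing maps, and it preserves $\sigma$. The metrics before and after a surgery extend to a psc metric on its trace \cite{Ga,Wa}, so the last claim follows from (R1).
\end{proof}

For maps $\phi,\psi\colon Z\to\Rp(N)$, put $\Delta(\phi,\psi)=\sigma[Z,\psi]-\sigma[Z,\phi]=\delta(\hat\phi,\hat\psi)$.

\begin{lemma}\label{lem:rotate}
Let $N$ be admissible and $7\leq i\leq n$. Suppose that $\phi,\psi\colon T^{i-7}\to\Rp(N)$ satisfy $\Delta(\phi,\psi)=\pm j[T^{i-1}]$. Then there are $\phi',\psi'\colon T^{i-6}\to\Rp(N)$, with values in the same components as $\phi$ and $\psi$ respectively, such that $\Delta(\phi',\psi')=\pm j[T^i]$.
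\end{lemma}

\begin{proof}
Let $P_i$ be the boundary of a $5$-dimensional spin handlebody with handles of index at most $2$ and fundamental group $\Z^{n-1}$. Map it, isomorphically on $\pi_1$, to the subtorus complementary to the $i$th circle. Then $P_i\times S^1$ is admissible. We may assume $N=P_i\times S^1$, by applying an equivalence from Lemma \ref{lem:surgery} now and its inverse at the end.

The rotations $\rho_t$ of the circle factor satisfy $u(\rho_tx)=u(x)+t\mathbf e_i$, where $u\colon N\to T^n$ is the reference map and $\mathbf e_i$ is the $i$th basis vector. Put
\[
\phi'(z,t)=(\rho_t)_*\phi(z),\qquad\psi'(z,t)=(\rho_t)_*\psi(z).
\]
The bundle automorphism $(x,z,t)\mapsto(\rho_tx,z,t)$ of $N\times T^{i-7}\times S^1$ pulls these fibrewise metrics back to $\phi(z)$ and $\psi(z)$. It pulls the reference map back to $u(x)+t\mathbf e_i$. Hence, up to sign, $\Delta(\phi',\psi')$ is the image of $\Delta(\phi,\psi)$ under the homomorphism
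\[
R_{i-1}(T^n)\longrightarrow R_i(T^n),\qquad(Q,w,y)\longmapsto(Q\times S^1,\ w+t\mathbf e_i,\ y+dt^2),
\]
where $w$ is the reference map and $y$ the boundary metric. This homomorphism sends $j[T^{i-1}]$ to $j[T^i]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:five}]
Let $T^{(2)}$ be the $2$-skeleton of $T^n$. Lift $f|_{T^{(2)}}$ to $M$, up to homotopy, and precompose with multiplication by $2$. The class $w_2(M)$ pulls back to zero along the resulting map. By general position, this map is homotopic to a composition $T^{(2)}\simeq V\subset M$, where $V$ is a handlebody with one handle for each cell. So $V$ is spin and comes with a map to $T^n$, and $N=DV$ is admissible. Choose $v$ and $\cC$ as in \eqref{eq:insert}. Let $\cC_0\subset\cC$ be the base component. The gluing map $c\mapsto v\cup c\cup\bar v$ is a weak equivalence from $\cC_0$ to the component of $g_0=v\cup\bar v$ in $\Rp(N)$.

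Apply Lemma \ref{lem:surgery} to $U=(I\times N)\sqcup T^6$, and put $g_1=S_Ug_0$. Then $\delta(g_0,g_1)=-j[T^6]$. Applying Lemma \ref{lem:rotate} for $i=7,\dots,n$, we get maps $\phi,\psi\colon T^k\to\Rp(N)$ into the components of $g_0$ and $g_1$ with
\[
\sigma[T^k,\psi]-\sigma[T^k,\phi]=\pm j[T^n].
\]
Since $T^k$ bounds, neither term depends on a base metric. So we may replace $\psi$ by $S_U^{-1}\psi$, and regard both maps as maps into $\cC_0$.

We claim that $\sigma[T^k,\chi]\in\sigma(\pi_k(\cC_0))$ for every $\chi\colon T^k\to\cC_0$. By Lemma \ref{lem:delta}(1) and (3), $\sigma$ turns pointwise products in the $H$-space $\cC_0$ into sums. For a nonempty set $J\subset\{1,\dots,k\}$, let $c_J\colon T^k\to T^J\to S^{|J|}$ be the projection followed by the collapse onto the top cell.

List the sets $J$ in order of increasing size. Suppose that $\chi$ is constant on the union of the subtori preceding $T^J$. Then $\chi|_{T^J}$ represents an element $-\alpha_J\in\pi_{|J|}(\cC_0)$. The map $\alpha_Jc_J$ is also constant on the preceding subtori. So its product with $\chi$ can be deformed to be constant on these and on $T^J$. Continuing in this way, we reach a constant map. Therefore
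\[
\sigma[T^k,\chi]+\sum_J\sigma[T^k,\alpha_Jc_J]=0.
\]
If $|J|<k$, then $\alpha_Jc_J$ is independent of one circle coordinate, and is nullbordant. The remaining summand is $\sigma(\alpha_{\{1,\dots,k\}})$. This proves the claim.

Thus $j[T^n]=\sigma(\alpha)$ for some $\alpha\in\pi_k(\cC)$. Push $\alpha$ forward along \eqref{eq:insert}, and change the reference space along $T^n\to B\pi$, $x\mapsto f(2x)$. The resulting element carries $2^nf_*[T^n]$.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $a_1,\dots,a_r\in H_n(B\pi)$ be linearly independent modulo $H_n^+(B\pi)$. If $d=5$, take them to be images of $[T^n]$. The stable Hurewicz map is a rational isomorphism. So, after replacing the $a_i$ by nonzero multiples, Theorem \ref{thm:realise} or Theorem \ref{thm:five} gives $\alpha_i\in\pi_k(\Rp(M),g)$ carrying $a_i$.

Suppose that $\sum c_i\,\mathrm{hur}(\alpha_i)=0$ in $H_k(\Rp(M))$, with $c_i\in\Z$. Then for some $c>0$ the element $c\sum c_i\alpha_i$ vanishes in stable homotopy, and hence in $\Omega_k(\Rp(M))$. By \eqref{eq:zero}, $c\sum c_ia_i\in H_n^+(B\pi)$. So all $c_i$ are zero.
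\end{proof}

For the applications we need the minimal hypersurface obstruction. For $n\leq7$ it follows from \cite{SY1,Sc}; for general $n$ see also \cite{Ji}.

\begin{theorem}[Schoen, Yau {\cite[Theorem 5.2]{SY2}}]\label{thm:SY}
If a closed oriented $n$-manifold $N$ has classes $\xi_1,\dots,\xi_{n-1}\in H^1(N;\Z)$ with $\xi_{n-1}\cap\dots\cap\xi_1\cap[N]\neq0$ in $H_1(N;\Z)$, then $N$ has no psc metric.
\end{theorem}

\begin{proof}[Proof of Corollary \ref{cor:examples}]
By Theorem \ref{thm:SY}, a product of $n$ classes of degree one evaluates to zero on $H_n^+(X)$, for any space $X$. This gives (1) and (3).

A closed manifold that maps with nonzero degree to a closed hyperbolic manifold is enlargeable. It has no psc metric by \cite{CS}, whether or not it is spin. This gives (4).

In (2), $B\pi$ is an infinite cyclic cover of the $n$-complex $G=(S^1\vee S^1)^n$. A nonzero class $a\in H_n(B\pi)$ is a cellular cycle with finite support, so it stays nonzero in a sufficiently large finite cyclic cover of $G$. That cover is finitely covered by a product of $n$ finite graphs. The transfer of the class to this product is nonzero, and is detected by a product of classes of degree one. Finite covers of psc manifolds are psc, so $a\notin H_n^+(B\pi)$. Thus $H_n^+(B\pi)=0$.

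Let $x_i,y_i$ generate the $i$th factor $\Z*\Z$. The commuting elements $x_iy_i^{-1}$ define a map $T^n\to B\pi$, whose fundamental class is nonzero already in $H_n(G)$. Being a nonzero cycle with finite support, it has infinitely many deck translates with disjoint supports. Hence $t_n(\pi)=\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Put $n=d+k+1$, so that $B\pi=T^{n-1}\times B\Z/p$. Let $\iota$ generate the reduced group $\pi_1^s(B\Z/p)\cong H_1(B\Z/p)\cong\Z/p$. Let $s$ be the product of $\iota$ with a framed fundamental class of $T^{n-1}$. Then $ps=0$, and the Hurewicz image of $s$ is $a=[T^{n-1}]\times\iota$. Theorem \ref{thm:realise} gives an element $\alpha$ of order dividing $p$ that carries $\pm2^ea$.

Capping $2^ea$ with the $n-1$ standard classes in $H^1(T^{n-1};\Z)$ gives $\pm2^e\iota\neq0$. So $2^ea\notin H_n^+(B\pi)$ by Theorem \ref{thm:SY}, and $\alpha\neq0$ by \eqref{eq:zero}.

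Finally, the real group algebra of $\Z/p$ is $\mathbb R\oplus\mathbb C^{(p-1)/2}$, and for a real $C^*$-algebra $A$ one has $KO_i(A\otimes C^*\Z)\cong KO_i(A)\oplus KO_{i-1}(A)$. Hence $KO_n(C^*\pi)$ is a finite sum of copies of $\Z$ and $\Z/2$. It has no element of order $p$, so \eqref{eq:inddiff} sends $\alpha$ to zero.
\end{proof}

\end{document}
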